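\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\p{\mathbf{p}}
\def\a{\mathbf{a}}
\def\d{\mathbf{d}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\K{\mathbf{K}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\G{\mathbf{G}}
\def\X{\mathbf{X}}
\def\C{\mathcal{C}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\title{Redundant constraints cannot close the duality gap\\ for two ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a quadratic polynomial over a compact semi-algebraic set $\K\subset\R^n$, and ask when a single semidefinite relaxation can be exact for every objective. We answer this question completely when $\K$ is the intersection of two ellipsoids (the CDT, or two-trust-region, problem). An exact relaxation exists if and only if one ellipsoid contains the other, or the pencil of their equations contains a product of two affine functions. In that case a fixed number of linear matrix inequalities of size at most $n+2$ is enough. The condition always holds in the plane, but for every $n\geq3$ it fails for a generic pair of ellipsoids whose boundaries cross. Then no semidefinite relaxation of any size is exact, and no finite family of redundant constraints closes the duality gap, although the problem can be solved in polynomial time. The negative result follows from a general obstruction: if an exact relaxation exists, then any constraint that crosses an ellipsoid constraint must meet it locally along a hyperplane. We also show that among compact connected semi-algebraic analytic manifolds of dimension at least three lying on a sphere, only the round spheres admit an exact relaxation.
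\end{abstract}

\section{Introduction}

Given polynomials $f,g_1,\ldots,g_m\in\R[\x]$ in $n$ variables, consider the problem
\begin{equation}
\label{def-pb}
\P:\quad f^*=\min_\x\:\{f(\x)\::\:\x\in\K\},
\end{equation}
whose feasible set
\begin{equation}
\label{setk}
\K\,=\,\{\x\in\R^n\::\:g_j(\x)\geq0,\quad j=1,\ldots,m\}
\end{equation}
is assumed to be compact. Lagrangian duality gives a lower bound on $f^*$, and the bound often improves if redundant constraints are added before dualizing. To cover the usual forms of this device, let $\G_1,\ldots,\G_r$ be symmetric matrices of polynomials that are positive semidefinite at every point of $\K$, and put
\begin{equation}
\label{beta}
\beta(f)\,=\,\sup_{t,\,\Lambda_i\succeq0}\:\Big\{\,t\::\:f-t=\sum_{i=1}^r\la\Lambda_i,\G_i\ra\,\Big\}.
\end{equation}
Write $\v_k$ for the vector of monomials of degree at most $k$. Every level of the three hierarchies compared by Lasserre \cite{Las13} has the form (\ref{beta}):

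\smallskip
- In the {\it LP hierarchy}, the $\G_i$ are products of the $g_j$ and the $1-g_j$, scaled so that $0\leq g_j\leq1$ on $\K$.

\smallskip
- In the {\it parametrized hierarchy} of \cite{Las13}, developed further in \cite{LTY}, one adds to these products the single matrix $\v_k\v_k^T$, with $k$ fixed.

\smallskip
- In the {\it standard semidefinite hierarchy}, the $\G_i$ are the matrices $\v_{k_0}\v_{k_0}^T$ and $g_j\v_{k_j}\v_{k_j}^T$, with growing $k_j$.

\smallskip
Under standard assumptions all three converge to $f^*$; see \cite{HVZ,Opt} for recent degree bounds. Exactness is a different matter. Lasserre \cite{Las13} found geometric obstructions to the exactness of the first two hierarchies on nonconvex problems. The third is exact at some level for generic data (Nie \cite{Nie}), but that level may depend on $f$.

Lasserre also proposed to judge a general method by how it performs on problems known to be easy. Among nonconvex problems, the basic easy ones have a quadratic objective and very few constraints. If $\K$ is an ellipsoid there is no duality gap, by the S-lemma \cite{PT}. If $\K$ is an ellipsoid cut by a half-space there is a gap, and Sturm and Zhang \cite{SZ} closed it for all objectives with one redundant conic constraint. Exact relaxations are also known for several cuts that do not meet inside the ellipsoid \cite{BA,BY}, and for the intersection of two balls \cite{KOY,Burer}.

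The next case is the intersection of two ellipsoids, introduced in 1985 by Celis, Dennis and Tapia \cite{CDT} and known as the CDT or two-trust-region problem. Its duality gap can be positive \cite{Yuan,AZ}. Yet the problem is easy: Bienstock \cite{Bienstock} solves it to accuracy $\eps$ in time polynomial in the input size and in $\log(1/\eps)$. Increasingly strong families of redundant constraints have been designed for it by Burer and Anstreicher \cite{BA}, Yang and Burer \cite{YB}, and Anstreicher \cite{Ans}. They close the gap on many instances, but to our knowledge the following question has remained open.

\smallskip
{\it Is there a finite family of redundant constraints, or any semidefinite relaxation at all, that is exact for every quadratic objective on the intersection of two ellipsoids?}

\smallskip
As in all the results above, the constraints of the relaxation may depend on $\K$ but not on $f$. Otherwise one could simply add the constraint $f\geq f^*$.\\

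{\bf Contribution.} We show that the answer is no in general, and we determine all the exceptions.

(a) Let $\K=\{g_1\geq0,\,g_2\geq0\}$ be the intersection of two ellipsoids, with nonempty interior. An exact semidefinite relaxation exists if and only if the ellipsoids are nested or $g_2-\lambda g_1$ is a product of two affine functions for some $\lambda>0$ (Theorem \ref{thmain}). For $n=2$ this always holds. For $n\geq3$ it fails for a generic non-nested pair.

(b) When an exact relaxation exists, there is an explicit one with a fixed number of linear matrix inequalities (LMIs) of size at most $n+2$. So either a small relaxation is exact or none is.

(c) The obstruction is not specific to two constraints. Suppose that one constraint of $\K$ is an ellipsoid and that an exact relaxation exists. Wherever a single other constraint, of any degree, crosses that ellipsoid transversally, it must do so along a hyperplane (Theorem \ref{th-obstruction}). This accounts for the role of linear cuts and balls in the known results, since two spheres meet along a hyperplane.

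(d) For equality constraints, a compact connected Nash manifold of dimension at least three lying on a sphere admits an exact relaxation only if it is itself a round sphere (Corollary \ref{cor-equality}). This rules out products of spheres, Stiefel manifolds and rotation groups in those dimensions.

\subsection*{Sources of the argument}

We start from Scheiderer's necessary condition for semidefinite representability \cite{Sch}, in a form close to that of Fawzi \cite{Fawzi}. Scheiderer combines it with a magnification near a generic point, and this produces a contradiction once the space of objectives contains a nonnegative form that is not a sum of squares. With quadratic objectives no such form is directly available, and it has to come from the curvature of $\K$.

For two ellipsoids we magnify near a point of the {\it edge} where their boundaries meet, with different rates in three directions, so that the edge becomes a twisted cubic. Near an edge, fractional powers must be allowed in the squares. We therefore need a polynomial that remains outside the sums of squares after every substitution $s=\sigma^N$. Polynomials of this kind were used by Bodirsky, Kummer and Thom \cite{BKT} to show that the cone of $5\times5$ copositive matrices is not semidefinite representable. Ours is given in Lemma \ref{lem-F}.

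For (d) we use the familiar fact that a cusp prevents sum of squares certificates; compare \cite{Stengle,GN,HS}. The construction in (b) builds on \cite{SZ} and on a property of local minimizers on a sphere that is close to the results of Mart\'inez \cite{Martinez}.

\section{Main result}

\subsection{Notation and definitions}

We write $\R[\x]_2$ for the polynomials of degree at most two, $\la\A,\B\ra={\rm trace}\,\A\B$ for symmetric matrices, and $\S^{n-1}$ for the unit sphere of $\R^n$. An {\it ellipsoid} is a set $\E=\{g\geq0\}$, where $g\in\R[\x]_2$ has a negative definite Hessian and is positive somewhere. A {\it Nash} manifold or map is one that is both real analytic and semi-algebraic. We use basic facts on semi-algebraic sets from \cite{BCR}.

For a compact semi-algebraic set $\K\subset\R^n$, let
\[\C(\K)\,:=\,{\rm conv}\,\{(\x,\x\x^T)\::\:\x\in\K\}.\]
Each $f\in\R[\x]_2$ defines an affine function $\hat f$ of $(\x,\X)$ by $\hat f(\x,\x\x^T)=f(\x)$, and $f^*$ is the minimum of $\hat f$ on the compact set $\C(\K)$.

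A {\it spectrahedral shadow} is an affine image of a set $\{\y:\A(\y)\succeq0\}$, where $\A$ is a symmetric matrix whose entries are affine in $\y$. A {\it semidefinite relaxation} of $\K$ is a spectrahedral shadow $\mathcal R\supseteq\C(\K)$. The size of $\A$ and the number of auxiliary variables are arbitrary. The relaxation is {\it exact} if $\inf_{\mathcal R}\hat f=f^*$ for all $f\in\R[\x]_2$. By separation, this means that $\mathcal R=\C(\K)$.

The existence of an exact relaxation is preserved by three operations.
\begin{itemize}
\item[(R1)] {\it Affine images.} If $T$ is affine, $\C(T(\K))$ is an affine image of $\C(\K)$.
\item[(R2)] {\it Zero sets.} If $h\in\R[\x]_2$ is nonnegative on $\K$, then $\C(\K\cap\{h=0\})=\C(\K)\cap\{\hat h=0\}$.
\item[(R3)] {\it Finite unions.} The set $\C(\K_1\cup\K_2)$ is the convex hull of $\C(\K_1)\cup\C(\K_2)$. The convex hull of two compact spectrahedral shadows is described by their homogenized LMIs, together with scalar constraints \cite{HN}.
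\end{itemize}

We also recall two known exact relaxations.

\begin{theorem}
\label{th-known}
Let $\E$ be the unit ball of $\R^n$.

{\rm (a) (S-lemma \cite{PT}.)} $\C(\E)=\{(\x,\X):\X\succeq\x\x^T,\ {\rm trace}\,\X\leq1\}$.

{\rm (b) (\cite{SZ}; see also \cite{BA}.)} If $\ell(\x)=a_0+\a^T\x$ is positive somewhere on $\E$, then
\[\C(\E\cap\{\ell\geq0\})=\{(\x,\X)\in\C(\E)\::\:\Vert a_0\x+\X\a\Vert\leq a_0+\a^T\x\}.\]
\end{theorem}

\subsection{Main result}

The general obstruction is as follows. It is proved in \S\ref{sec-obstruction}.

\begin{theorem}
\label{th-obstruction}
Let $\K\subset\R^n$ be a compact semi-algebraic set contained in an ellipsoid $\E$, and let $\Gamma:=\K\cap\partial\E$. Assume that $\K$ admits an exact semidefinite relaxation.

{\rm (a)} Let $n\geq3$. Suppose that near a point $\p$ the set $\Gamma$ coincides with $\{\x\in\partial\E:g(\x)\geq0\}$, where $g$ is a polynomial, $g(\p)=0$, and $\nabla g(\p)$ is not normal to $\partial\E$. Then near $\p$ the set $\{\x\in\partial\E:g(\x)=0\}$ is contained in a hyperplane.

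{\rm (b)} Let $M$ be a relatively open subset of $\Gamma$ that is a connected Nash manifold of dimension $k\geq3$. Then $M$ is contained in an affine subspace of dimension $k+1$.
\end{theorem}

For two ellipsoids the necessary condition in (a) turns out to be sufficient. Let $\A_j$ be the symmetric matrix of size $n+1$ with $g_j(\x)=(1,\x^T)\,\A_j\,(1,\x^T)^T$.

\begin{theorem}
\label{thmain}
Let $n\geq2$, let $\E_j=\{g_j\geq0\}$, $j=1,2$, be ellipsoids in $\R^n$, and assume that $\K=\E_1\cap\E_2$ has nonempty interior. The following are equivalent.

{\rm (a)} $\K$ admits an exact semidefinite relaxation.

{\rm (b)} One ellipsoid contains the other, or $g_2-\lambda g_1=\ell_1\ell_2$ for some $\lambda>0$ and some affine functions $\ell_1,\ell_2$.

{\rm (c)} $\K$ admits an exact semidefinite relaxation made of LMIs of size at most $n+2$, whose number is bounded by an absolute constant.

These statements always hold if $n=2$. If $n\geq3$ and the ellipsoids are not nested, they fail whenever $\lambda\mapsto\det(\A_2-\lambda\A_1)$ has only simple roots.
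\end{theorem}
{\it Proof.}
Clearly (c) implies (a). For nested ellipsoids everything follows from Theorem \ref{th-known}(a), so assume that they are not nested. By (R1) we may take $\E_1$ to be the unit ball.

The function $g_2$ takes both signs on $\partial\E_1$. Indeed, if $g_2\geq0$ on $\partial\E_1$, then $\E_1\subseteq\E_2$ by convexity. If $g_2\leq0$ on $\partial\E_1$, then the interior of $\E_2$, which is connected and meets $\E_1$, avoids $\partial\E_1$, and so $\E_2\subseteq\E_1$. In the same way, $g_1$ takes both signs on $\partial\E_2$.

Choose a great circle of $\partial\E_1$ on which $g_2$ takes both signs. On it, $g_2$ is a trigonometric polynomial of degree at most two, so it has at most four zeros counted with multiplicity. At least two of them have odd multiplicity, and hence one of them, say $\p$, is simple. In particular $\nabla g_2(\p)$ is not normal to $\partial\E_1$.

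\smallskip
(a)$\Rightarrow$(b). Let $n\geq3$. By Theorem \ref{th-obstruction}(a), near $\p$ the $(n-2)$-dimensional manifold $\partial\E_1\cap\{g_2=0\}$ lies in a hyperplane $H$. Thus $g_2$ vanishes on an open piece of the connected sphere $\partial\E_1\cap H$, and so on all of it. If $n=2$, let $H$ be the line through two zeros of $g_2$ on $\partial\E_1$; this does not use (a).

In both cases $g_2$ vanishes on $\partial\E_1\cap H$. A quadratic polynomial that vanishes on a sphere is a multiple of its equation, so $g_2=\lambda g_1$ on $H$. Both functions are strictly concave on $H$, so $\lambda>0$. Finally, $g_2-\lambda g_1$ is divisible by the equation of $H$.

\smallskip
(b)$\Rightarrow$(c). Since $g_2=\lambda g_1+\ell_1\ell_2$ with $\lambda>0$,
\[\K\,=\,\big(\E_1\cap\{\ell_1\ell_2\geq0\}\big)\,\cup\,\big(\E_2\cap\{-\ell_1\ell_2\geq0\}\big).\]
By the sign changes noted above, $\ell_1\ell_2$ is positive somewhere on $\E_1$ and negative somewhere on $\E_2$. An ellipsoid of $\R^n$ is an affine image of $\S^n\subset\R^{n+1}$. So each of the two pieces is an affine image of a set $\S^n\cap\{\ell_1'\ell_2'\geq0\}$, with $\ell_1',\ell_2'$ affine and $\ell_1'\ell_2'$ positive somewhere on $\S^n$. Theorem \ref{th-wedge} below gives an exact relaxation of such a set by a fixed number of LMIs of size at most $n+2$. We conclude by (R1) and (R3).

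\smallskip
For the last assertion, if $g_2-\lambda g_1=\ell_1\ell_2$, then $\A_2-\lambda\A_1$ has rank at most two. For $n\geq3$ its kernel has dimension at least two, so $\lambda$ is a multiple root of the determinant.
$\Box$
\vspace{0.2cm}

\begin{example}
{\rm For the concentric ellipsoids
\[x_1^2+x_2^2+x_3^2\leq1,\qquad \tfrac12x_1^2+2x_2^2+3x_3^2\leq1,\]
the roots of the determinant are $\frac12,1,2,3$. So their intersection has no exact semidefinite relaxation. On the other hand, for every $n\geq2$ the intersection of the ellipsoids $\Vert\x\Vert^2\leq1$ and $\Vert\x\Vert^2-x_1x_2\leq1$ has one.}
\end{example}

In terms of duality gaps, the negative results read as follows.

\begin{cor}
\label{cor-gap}
Suppose that $\K$ has no exact semidefinite relaxation; for instance, let $\K$ be as in Theorem \ref{thmain} and violate (b). Then for every finite family $\G_1,\ldots,\G_r$ in (\ref{beta}), one has $\beta(f)<f^*$ on a nonempty open set of objectives $f\in\R[\x]_2$.
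\end{cor}
{\it Proof.}
Let $D\geq2$ bound the degrees of the $\G_i$. Let $\mathcal R$ be the set of pairs $(L(\x),L(\x\x^T))$, where $L$ ranges over the linear functionals on polynomials of degree at most $D$ with $L(1)=1$ and $L(\G_i)\succeq0$ for all $i$. Then $\mathcal R$ is a semidefinite relaxation of $\K$, and $\beta(f)\leq\inf_{\mathcal R}\hat f$ by weak duality. By assumption there is a point $\xi\in\mathcal R\setminus\C(\K)$. The set of $f$ with $\hat f(\xi)<f^*$ is nonempty by separation, and it is open because $f^*$ is continuous in $f$.
$\Box$
\vspace{0.2cm}

In particular, no fixed level of any of the three hierarchies solves the CDT problem in $\R^3$, even on one fixed pair of ellipsoids.

\subsection{Equality constraints}

\begin{cor}
\label{cor-equality}
Let $\K$ be a compact connected Nash manifold of dimension $k\geq3$ contained in the boundary of an ellipsoid $\E$. Then $\K$ admits an exact semidefinite relaxation if and only if it is the section of $\partial\E$ by an affine subspace of dimension $k+1$.
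\end{cor}
{\it Proof.}
Such a section has an exact relaxation by Theorem \ref{th-known}(a), (R1) and (R2). Conversely, if $\K$ has one, then by Theorem \ref{th-obstruction}(b) it is contained in such a section. Being a compact manifold of the same dimension, it is open and closed in this section, and so equals it.
$\Box$
\vspace{0.2cm}

So for these sets the only exact case is the one already covered by the S-lemma. For example, there is no exact relaxation of quadratic optimization over $\S^a\times\S^b$ with $a,b\geq1$ and $a+b\geq3$, over the Stiefel manifold of $a\times b$ matrices with $a>b\geq2$, or over $SO(a)$ with $a\geq3$. Each of these lies on a sphere and has codimension at least two in its affine hull. This contrasts with the special objectives on orthogonal matrices for which Anstreicher and Wolkowicz \cite{AW} closed the gap by redundant constraints.

The bound $k\geq3$ is sharp. The surface $\{\x\x^T:\x\in\S^2\}$ lies on a sphere and is not a section of it. It has an exact relaxation, because nonnegative ternary quartic forms are sums of squares.

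\section{Obstructions to exactness}
\label{sec-obstruction}

\subsection{From a relaxation to sums of squares of polynomials}

The first lemma is due to Scheiderer \cite{Sch}; see also \cite{Fawzi}. We include the short proof.

\begin{lemma}
\label{lem-U}
If $\K$ admits an exact semidefinite relaxation, there is a finite-dimensional space $U$ of bounded semi-algebraic functions on $\K$ with the following property. Every $f\in\R[\x]_2$ that is nonnegative on $\K$ equals, on $\K$, a sum of squares of elements of $U$.
\end{lemma}
{\it Proof.}
Write $\C(\K)=\pi(S)$, with $S=\{\y:\A(\y)\succeq0\}$ and $\pi$ affine. Restrict $\y$ to the affine hull of $S$, and let $\y_0$ be in the relative interior of $S$. The kernel of $\A(\y_0)$ is contained in the kernel of every $\A(\y)$. Removing it, we may assume that $\A(\y_0)\succ0$. We also append to $\A$ a diagonal entry equal to $1$.

If $f\geq0$ on $\K$, then $\hat f\circ\pi\geq0$ on $S$. Semidefinite duality under Slater's condition gives $\B\succeq0$ with $\hat f(\pi(\y))=\la\B,\A(\y)\ra$ for all $\y$. By semi-algebraic choice there is a semi-algebraic map $\x\mapsto\y(\x)\in S$ on $\K$ with $\pi(\y(\x))=(\x,\x\x^T)$. Let $\Phi(\x):=\A(\y(\x))^{1/2}$. Then $f(\x)$ is the sum of the squared entries of $\B^{1/2}\Phi(\x)$. These entries belong to the span of the entries of $\Phi$, and they are bounded because $f$ is. Take for $U$ the bounded functions in this span.
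$\Box$
\vspace{0.2cm}

The functions in $U$ are analytic at a generic point of a manifold, but not necessarily at a point of its edge. There we use the classical Puiseux theorem with a parameter.

\begin{lemma}
\label{lem-puiseux}
Let $I$ be an open interval and let $\varphi$ be a bounded semi-algebraic function on $I\times(0,\eta)$. There is an integer $N\geq1$ such that, for all but finitely many $t_0\in I$, the function $\varphi(t,\sigma^N)$, $\sigma>0$, extends analytically to a neighborhood of $(t_0,0)$.
\end{lemma}
{\it Proof.}
There is a nonzero square-free polynomial $P(t,s,y)$, of degree $m\geq1$ in $y$, with $P(t,s,\varphi(t,s))=0$. There is also a nonzero polynomial $D(t,s)$ such that $\varphi$ is continuous where $D\neq0$. Multiply $D$ by the leading coefficient and the discriminant of $P$ with respect to $y$, and write the product as $s^a\Delta(t,s)$ with $\Delta(t,0)\not\equiv0$. Let $\Delta(t_0,0)\neq0$.

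On a small complex bidisc around $(t_0,0)$, with the line $s=0$ removed, the roots of $P$ form an unramified covering of degree $m$. After the substitution $s=\sigma^N$ with $N=m!$, they become single-valued holomorphic functions. They are $O(|s|^{-a})$, so they have at most a pole along $\sigma=0$. By continuity, $\varphi(t,\sigma^N)$ coincides with one of them for real $t$ near $t_0$ and small $\sigma>0$. As $\varphi$ is bounded, the coefficients of the negative powers of $\sigma$ vanish for real $t$, and hence identically.
$\Box$
\vspace{0.2cm}

The third lemma is a weighted version of Scheiderer's magnification. For positive weights $w_1,\ldots,w_k$, let $\delta_\eps(\y):=(\eps^{w_1}y_1,\ldots,\eps^{w_k}y_k)$.

\begin{lemma}
\label{lem-zoom}
Let $U$ be a finite-dimensional space of real analytic germs at $0\in\R^k$, let $F$ be a polynomial, and let $B\subset\R^k$ be a compact box with nonempty interior. Suppose that for all small $\eps>0$ there is a sum of squares $h_\eps$ of elements of $U$, and that $h_\eps\circ\delta_\eps\to F$ uniformly on $B$ as $\eps\to0$. Then $F$ is a sum of squares of polynomials.
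\end{lemma}
{\it Proof.}
Choose a basis $(\varphi_i)$ of $U$ adapted to the filtration by weighted order of vanishing at $0$. Let $d_i$ be the weighted order of $\varphi_i$, and let $\psi_i$ be the part of its Taylor series of weighted degree $d_i$. The polynomials $\psi_i$ are linearly independent, and $\psi_{i,\eps}:=\eps^{-d_i}\varphi_i\circ\delta_\eps$ tends to $\psi_i$ uniformly on $B$.

We have $h_\eps\circ\delta_\eps=\psi_\eps^T\,\B_\eps\,\psi_\eps$ for some $\B_\eps\succeq0$. Integrating over $B$ shows that $\la\B_\eps,\int_B\psi_\eps\psi_\eps^T\ra$ is bounded. Since $\int_B\psi_\eps\psi_\eps^T\to\int_B\psi\psi^T\succ0$, the matrices $\B_\eps$ are bounded. For a limit point $\B\succeq0$ we obtain $F=\psi^T\B\,\psi$ on $B$, and hence everywhere.
$\Box$

\subsection{A twisted edge}

Consider the {\it quadratic} polynomial in three variables
\begin{equation}
\label{Ftilde}
\widetilde F(u,v,z)\,:=\,(z-u)^2+4z\,(16-11u)+44v^2-64uv.
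\end{equation}
We evaluate it on a half-surface bounded by the twisted cubic, and put
\[F(t,s)\,:=\,\widetilde F(t,\,t^2,\,t^3+s).\]
With $R(t):=t^3-t$, direct expansion gives
\begin{align}
\label{F1}
F(t,s)&=(s+R(t))^2+4s\,(16-11t)\\
\label{F2}
&=(s-R(t))^2+4s\,(t-2)^2(t+4).
\end{align}

\begin{lemma}
\label{lem-F}
The polynomial $F$ is nonnegative on the half-plane $s\geq0$. However, there is no integer $N\geq1$ for which $F(t,\sigma^N)$ is a sum of squares of polynomials in $(t,\sigma)$.
\end{lemma}
{\it Proof.}
Nonnegativity follows from (\ref{F1}) if $t\leq0$, and from (\ref{F2}) if $t\geq0$.

Suppose that $F(t,\sigma^N)=\sum_ie_i^2$. For $s=\sigma^N$ and $\sigma\geq0$, write
\[e_i\,=\,\sum_{\gamma}s^\gamma\,p_{i\gamma}(t),\qquad\gamma\in\{0,\tfrac1N,\tfrac2N,\ldots\},\]
with polynomials $p_{i\gamma}$. Give $t$ the weight $1$ and $s$ the weight $3$. Then $F$ has weighted degree $6$, and the top parts of squares cannot cancel. Hence $\deg p_{i\gamma}\leq3-3\gamma$. In particular only exponents $\gamma\leq1$ occur, $p_{i1}$ is constant, and $\deg p_{i\gamma}\leq2$ whenever $\gamma>0$.

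At $s=0$ we get $\sum_ip_{i0}^2=R^2$. So each $p_{i0}$ vanishes at the roots $-1,0,1$ of $R$, and is a constant multiple of $R$. After an orthogonal transformation of the $e_i$, we may assume that $p_{10}=R$ and that $p_{i0}=0$ for $i\geq2$.

Let $t$ be a root of $R$. Then $\sum_ie_i(t,s)^2=F(t,s)=O(s)$ as $s\downarrow0$, so $p_{i\gamma}(t)=0$ for $0<\gamma<\frac12$. These polynomials have degree at most two and three roots, so they vanish identically. Therefore $e_i-p_{i0}=O(s^{1/2})$ for {\it every} fixed $t$, and
\[2R\,(e_1-R)\,=\,F-R^2-\sum_i(e_i-p_{i0})^2\,=\,O(s).\]
It follows that $e_1=R+\kappa s$ for some constant $\kappa$.

By (\ref{F2}), $F$ vanishes at $(t,s)=(2,6)$, where $R=6$. So $e_1$ vanishes there too, and $\kappa=-1$. But then (\ref{F2}) gives
\[\sum_{i\geq2}e_i^2\,=\,4s\,(t-2)^2(t+4),\]
which is negative for $t<-4$ and $s>0$. This is a contradiction.
$\Box$
\vspace{0.2cm}

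\noindent{\it Proof of Theorem \ref{th-obstruction}(a).}
By (R1) and (R2), we may assume that $\partial\E=\S^{n-1}$ and that $\Gamma$ itself admits an exact relaxation. Let $Y$ be a small connected neighborhood of $\p$ in $\S^{n-1}\cap\{g=0\}$. It is a Nash manifold of dimension $n-2$, and the hypothesis on $\p$ holds at each of its points. Suppose that $Y$ lies in no hyperplane.

\smallskip
{\it Step 1: reduction to $n=3$.} Let $n\geq4$. Since $Y$ is a connected Nash manifold, its Zariski closure $Z$ in complex projective space is irreducible of dimension $n-2$. It lies in no hyperplane. A general hyperplane section of an irreducible nondegenerate variety of dimension at least two is irreducible and spans that hyperplane (Bertini's theorem, \cite[Proposition 18.10]{Harris}). So a general $3$-plane meets $Z$ in an irreducible curve that is not planar.

The real affine $3$-planes that meet $Y$ transversally at some point form a nonempty open set in the Euclidean topology. This set is Zariski dense, so it contains a general $3$-plane $H$. Near the transversal point, $Y\cap H$ is an arc. It is Zariski dense in the irreducible curve, and therefore not planar. By transversality, $\S^{n-1}\cap H$ is a two-dimensional sphere, on which $g$ has a nonzero differential at that point. Finally $\Gamma\cap H$ admits an exact relaxation, by (R2) with $h={\rm dist}(\cdot,H)^2$. Using (R1), we may thus assume that $n=3$.

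\smallskip
{\it Step 2: coordinates.} Choose a Nash chart $\chi(t,s)$ of $\S^2$ near a point of $Y$, with $s=g$. In this chart $\Gamma=\{s\geq0\}$, and $Y$ is the curve $c(t)=\chi(t,0)$. This curve is analytic and not planar, so the Wronskian $\det(c',c'',c''')$ has only isolated zeros.

Let $U$ be given by Lemma \ref{lem-U} for $\Gamma$. Apply Lemma \ref{lem-puiseux} to a basis of $U$, and take a common multiple $N$ of the resulting integers. We can then choose $t_0$ such that the Wronskian is nonzero at $t_0$ and all the functions $\varphi(\chi(t,\sigma^N))$, $\varphi\in U$, extend analytically near $(t_0,0)$. Translate so that $t_0=0$, and let $\p$ now denote $\chi(0,0)$.

We choose three affine functions $u,v,z$ on $\R^3$, all vanishing at $\p$. Take $u$ with $u(c(t))=t+O(t^2)$. On $\S^2$ we have $\Vert\x-\p\Vert^2=2-2\p^T\x$; let $v$ be the positive multiple of this affine function for which $v(c(t))=t^2+O(t^3)$. Since the Wronskian is nonzero, there is an affine $z$ such that $z(c(t))$ vanishes to order exactly three at $0$.

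The derivative of $z\circ\chi$ with respect to $s$ is nonzero at the origin. Otherwise $z$ would vanish on the tangent plane of $\S^2$ at $\p$, and would be a multiple of $v$. Choose the sign of $z$ to make this derivative positive. Replacing $t$ by $-t$ and $u$ by $-u$ if necessary, and scaling $z$ and $s$ by positive constants, we obtain
\begin{equation}
\label{jets}
\begin{array}{rcl}
u\circ\chi&=&t+O(t^2+|s|),\\[2pt]
v\circ\chi&=&t^2+O(|t|^3+|ts|+s^2),\\[2pt]
z\circ\chi&=&t^3+s+O(t^4+|ts|+s^2).
\end{array}
\end{equation}
These changes do not affect the analyticity in $(t,\sigma)$.

\smallskip
{\it Step 3: the objectives.} For $\eps>0$, define the quadratic polynomial
\[f_\eps(\x)\,:=\,\widetilde F\Big(\frac{u(\x)}{\eps},\,\frac{v(\x)}{\eps^2},\,\frac{z(\x)}{\eps^3}\Big).\]
By (\ref{jets}), as $\eps\to0$,
\begin{equation}
\label{limit}
f_\eps\big(\chi(\eps t,\eps^3s)\big)\,\to\,F(t,s)\quad\mbox{uniformly on bounded sets.}
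\end{equation}
We claim that $\eta_\eps:=\max\{0,-\min_\Gamma f_\eps\}$ tends to $0$.

On $\S^2$ we have $u^2\leq Cv$ for some constant $C$, and this inequality is invariant under the scaling used in $f_\eps$. Completing the square in (\ref{Ftilde}),
\[\widetilde F\,=\,(z+32-23u)^2+44v^2-64uv+u^2-(32-23u)^2.\]
On the set $\{u^2\leq Cv\}$, the terms after $44v^2$ are $O(1+v^{3/2})$. So $\{\widetilde F\leq0,\ u^2\leq Cv\}$ is a bounded subset of $\R^3$.

Hence every $\x\in\Gamma$ with $f_\eps(\x)\leq0$ satisfies $\Vert\x-\p\Vert=O(\eps)$ and $z(\x)=O(\eps^3)$. For small $\eps$ such a point is of the form $\chi(t,s)$, with $s\geq0$ and $t,s=O(\eps)$. The last line of (\ref{jets}) then gives $s=O(\eps^3)$. So $(t/\eps,s/\eps^3)$ stays in a fixed bounded subset of the half-plane on which $F\geq0$. The claim now follows from (\ref{limit}).

\smallskip
{\it Step 4: conclusion.} The quadratic polynomial $f_\eps+\eta_\eps$ is nonnegative on $\Gamma$, so it is a sum of squares of elements of $U$. Pull this identity back by $(t,\sigma)\mapsto\chi(t,\sigma^N)$, for $\sigma>0$. By (\ref{limit}), Lemma \ref{lem-zoom} applies with the weights $(1,3/N)$ and the box $[0,1]\times[1,2]$. It shows that $F(t,\sigma^N)$ is a sum of squares of polynomials, contrary to Lemma \ref{lem-F}.
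$\Box$

\subsection{Manifolds of dimension at least three}

Here there is no edge, and we use the two leading curvature forms of the manifold to build a curve with a cusp.

\vspace{0.2cm}
\noindent{\it Proof of Theorem \ref{th-obstruction}(b).}
As before, assume that $\partial\E=\S^{n-1}$, and let $U$ be given by Lemma \ref{lem-U} for $\Gamma$. Suppose that $M$ lies in no affine subspace of dimension $k+1$.

\smallskip
{\it Step 1: coordinates.} A connected submanifold of $\R^n$ of dimension $k\geq2$, all of whose points are umbilic, lies in a $k$-plane or in a round $k$-sphere \cite[Chapter 7]{Spivak}. So the non-umbilic points of $M$ form a nonempty open set. Choose such a point $\p$ near which all elements of $U$ are analytic on $M$.

Let $\u(\x)\in\R^k$ be orthonormal coordinates of the projection of $\x-\p$ onto the tangent space at $\p$. They form a chart of $M$ near $\p$, whose inverse we denote by $\chi$. Let $v(\x):=2-2\p^T\x$. Then $\Vert\u\Vert^2\leq v=\Vert\x-\p\Vert^2$ on $\Gamma$, and $v\circ\chi=\Vert\u\Vert^2+O(\Vert\u\Vert^4)$.

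Since $\p$ is not umbilic, there is an affine function $z$ with
\[z\circ\chi\,=\,q(\u)+O(\Vert\u\Vert^3),\]
where the quadratic form $q$ is not a multiple of $\Vert\u\Vert^2$. Subtracting a suitable multiple of $v$ from $z$, we make $q$ nondegenerate and indefinite. Let $V$ be spanned by three orthogonal eigenvectors of $q$ whose eigenvalues are not all of the same sign.

Choose the orthonormal coordinates so that $V=\{u_4=\cdots=u_k=0\}$, the first axis lies on the cone $\{q=0\}$, and the plane $u_3=0$ of $V$ is tangent to the cone along this axis. Then $q|_V$ has no term in $u_1^2$ or $u_1u_2$. As it is nondegenerate, its coefficients of $u_2^2$ and $u_1u_3$ are nonzero. After scaling $z$,
\begin{equation}
\label{cone}
q(\u)\,=\,(u_2+a\,u_3)^2-u_3\,\ell(\u)\qquad\mbox{on }V,
\end{equation}
where $a\in\R$ and $\ell$ is a linear form in $u_1,u_3$ with a nonzero coefficient of $u_1$.

\smallskip
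{\it Step 2: a cusp.} Let
\[Z\,:=\,\{\u\in V\::\:\Vert\u\Vert^2=u_3,\ q(\u)=0\}.\]
We have $u_3>0$ on $Z\setminus\{0\}$, so (\ref{cone}) gives $\ell\geq0$ on $Z$.

For $\tau\in\R$, define $\d(\tau)\in V$ by the equations $\ell(\d)=1$, $d_3=\tau^2$ and $d_2+a\,d_3=\tau$. This vector is continuous in $\tau$ and nonzero, and $q(\d)=0$. The point $\u(\tau):=\tau^2\d/\Vert\d\Vert^2$ belongs to $Z$. As $\tau\to0$ with $\tau\neq0$,
\begin{equation}
\label{cusp}
\u(\tau)\to0,\qquad\frac{\ell(\u(\tau))}{\Vert\u(\tau)\Vert}\,\to\,\frac1{\Vert\d(0)\Vert}\,>\,0.
\end{equation}

\smallskip
{\it Step 3: the objectives.} Fix $\eta>0$. For $\mu>0$, consider the quadratic polynomial
\[\widetilde H(\u,v,z)\,:=\,\ell(\u)+\eta+\mu\,\Big[(v-u_3)^2+z^2+\sum_{j\geq4}u_j^2\Big],\]
and the quartic $H(\u):=\widetilde H(\u,\Vert\u\Vert^2,q(\u))$. In $H$, the bracket vanishes exactly on $Z$ and grows like $\Vert\u\Vert^4$. Since $\ell+\eta>0$ on $Z$, we can choose $\mu$ so large that $H>0$ on $\R^k$. Put
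\[f_\eps(\x)\,:=\,\widetilde H\big(\u(\x)/\eps,\;v(\x)/\eps^2,\;z(\x)/\eps^2\big).\]
Then $f_\eps(\chi(\eps\u))\to H(\u)$ uniformly on bounded sets.

The variable $v$ is bounded on the set $\{\widetilde H\leq0,\ \Vert\u\Vert^2\leq v\}$. So every $\x\in\Gamma$ with $f_\eps(\x)\leq0$ is within distance $O(\eps)$ of $\p$, and for small $\eps$ it is of the form $\chi(\eps\u)$ with $\u$ bounded. As $H>0$, no such point exists when $\eps$ is small enough. Thus $f_\eps>0$ on $\Gamma$. By Lemmas \ref{lem-U} and \ref{lem-zoom}, $H$ is a sum of squares of polynomials, necessarily of degree at most two.

\smallskip
{\it Step 4: conclusion.} Restricting to $Z$, we see that for every $\eta>0$ the function $\ell+\eta$ is a sum of squares of elements of the finite-dimensional space $W:=\R[\u]_2|_Z$. Choose a basis of $W$, and finitely many points of $Z$ at which evaluation is injective on $W$. Summing the identities over these points shows that their Gram matrices stay bounded as $\eta\to0$. In the limit, $\ell=\sum_i\varphi_i^2$ on $Z$ for some polynomials $\varphi_i$. Since $0\in Z$ and $\ell(0)=0$, every $\varphi_i$ vanishes at $0$. Hence $\ell(\u)=O(\Vert\u\Vert^2)$ on $Z$, which contradicts (\ref{cusp}).
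$\Box$

\section{An exact relaxation in the remaining cases}

It remains to provide the relaxation used in the proof of Theorem \ref{thmain}. Throughout this section $\S:=\S^n\subset\R^{n+1}$. The construction rests on the following observation.

\begin{lemma}
\label{lem-connected}
Suppose that a quadratic polynomial $\varphi$ has a local minimum on $\S$ at a point $\x^*$, with $\varphi(\x^*)=0$. Then the set $\{\x\in\S:\varphi(\x)<0\}$ is connected or empty.
\end{lemma}
{\it Proof.}
By the first-order condition, we can subtract a multiple of $1-\Vert\x\Vert^2$ from $\varphi$ so that its gradient vanishes at $\x^*$. Thus $\varphi(\x)=Q(\x-\x^*)$ on $\S$, for some quadratic form $Q$. By local minimality, $Q$ is nonnegative on the orthogonal complement of $\x^*$. So $Q$ is a convex function on the affine hyperplane $H=\{\d:\d^T\x^*=-1\}$.

The map $\d\mapsto\x^*+2\d/\Vert\d\Vert^2$ is a homeomorphism from $H$ onto $\S\setminus\{\x^*\}$, and the value of $\varphi$ at the image of $\d$ is $4Q(\d)/\Vert\d\Vert^4$. Hence the set in question is the image of the convex set $\{\d\in H:Q(\d)<0\}$.
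$\Box$

\begin{theorem}
\label{th-wedge}
Let $\ell_1,\ell_2$ be affine functions whose product is positive somewhere on $\S$. Put $D:=\S\cap\{\ell_1\ell_2\geq0\}$ and $S_j^\pm:=\S\cap\{\pm\ell_j\geq0\}$. Then
\begin{equation}
\label{wedge}
\C(D)\,=\,\C(S_1^+\cup S_2^-)\,\cap\,\C(S_1^-\cup S_2^+)\,\cap\,\{\widehat{\ell_1\ell_2}\geq0\}.
\end{equation}
In particular, $D$ admits an exact relaxation made of a fixed number of LMIs of size at most $n+2$.
\end{theorem}
{\it Proof.}
The set $D$ is contained in both unions, so $\C(D)$ is contained in the right-hand side. For the converse, by separation it is enough to show that $\hat f\geq0$ on the right-hand side whenever $f$ is a quadratic polynomial that is positive on $D$.

Let $\mu$ be the infimum of $f/(\ell_1\ell_2)$ over $\S\cap\{\ell_1\ell_2>0\}$. This ratio tends to $+\infty$ as $\ell_1\ell_2\downarrow0$. So the infimum is attained at some $\x^*$ with $\ell_1(\x^*)\ell_2(\x^*)>0$, and $\mu>0$. The polynomial $\varphi:=f-\mu\,\ell_1\ell_2$ is nonnegative on $D$ and vanishes at $\x^*$. Since $D$ is a neighborhood of $\x^*$ in $\S$, Lemma \ref{lem-connected} applies.

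The subset of $\S$ where $\varphi<0$ is covered by the two disjoint open sets $\{\ell_1<0<\ell_2\}$ and $\{\ell_2<0<\ell_1\}$. Being connected or empty, it lies in one of them. So $\varphi\geq0$ on $S_1^+\cup S_2^-$ or on $S_1^-\cup S_2^+$. In either case $\hat f=\hat\varphi+\mu\,\widehat{\ell_1\ell_2}$ is nonnegative on the right-hand side of (\ref{wedge}).

Finally, consider one of the four caps $S_j^\pm$. If it is empty or a single point, its description is trivial. Otherwise $\C(S_j^\pm)$ is obtained from Theorem \ref{th-known}(b) in $\R^{n+1}$ by adding the equation ${\rm trace}\,\X=1$, by (R2). The semidefinite constraint and the norm constraint are both LMIs of size $n+2$. The last assertion now follows from (R3).
$\Box$

\section{Conclusion}

Adding redundant constraints brings a Lagrangian bound arbitrarily close to the optimum \cite{Las13}. We have determined when finitely many of them can remove the gap for all quadratic objectives on the intersection of two ellipsoids. They can when the two boundaries meet along hyperplanes or do not cross, and a small explicit relaxation is then exact. Otherwise the edge where the boundaries meet contains a twisted curve, and no semidefinite relaxation is exact. The CDT problem is thus solvable in polynomial time to any accuracy, and yet in general it has no exact semidefinite formulation, already in three variables.

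Two questions are left open. The first concerns a ball cut by two half-spaces whose boundaries meet inside it. All edges are then planar, so Theorem \ref{th-obstruction} gives no obstruction, while Theorem \ref{th-wedge} treats the union of two opposite wedges and not a single one. The second is quantitative. Our results concern exactness only, and it would be interesting to know the smallest size, in terms of $n$ and $\eps$, of a relaxation of the CDT problem whose error is at most $\eps$ on all normalized objectives.

\end{document}
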